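\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{\indent\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\indent\sc Lemma}
\newtheorem{corollary}[theorem]{\indent\sc Corollary}
\newtheorem{proposition}[theorem]{\indent\sc Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{\indent\sc Remark}
\numberwithin{equation}{section}
\newcommand{\C}{{\bf C}}
\newcommand{\R}{{\bf R}}
\newcommand{\ep}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Lagrangian surfaces from two Legendre curves]
{A short proof of the additive formula for Lagrangian surfaces generated by two Legendre curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Castro and Chen showed that the componentwise product of a Legendre curve in the 3-sphere and a Legendre curve in the anti de Sitter 3-space is a conformal Lagrangian surface in $\C^2$, whose Lagrangian angle is $\pi$ plus the sum of the two Legendre angles. We obtain the whole statement from one substitution: up to phase factors, the two partial derivatives of the product are a vector and its image under the quaternionic structure of $\C^2$. As applications, we recover their characterizations of the distinguished surfaces in this family.
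\end{abstract}

\maketitle

\section{Introduction}

A surface in $\C^2$ is {\em Lagrangian} when multiplication by $i$ carries its tangent planes to its normal planes. If it is oriented, its mean curvature is governed by a single function, the Lagrangian angle. For this reason one looks for families of surfaces in which this function can be written down, and several such families are built out of curves (see \cite{AC,CL,C}).

Castro and Chen \cite{CC} associated to unit speed Legendre curves $\alpha$ in the anti de Sitter space $H^3_1$ and $\gamma$ in the sphere $S^3$ the map
\begin{equation}\label{phi}
\phi(t,s)=\big(\alpha_1(t)\gamma_1(s),\,\alpha_2(t)\gamma_2(s)\big).
\end{equation}
Their main result, Theorem 3.4 together with Proposition 2.1 of \cite{CC}, says that $\phi$ is conformal and Lagrangian, and that its Lagrangian angle obeys the additive formula $\beta_\phi=\theta_\alpha+\theta_\gamma+\pi$, where $\theta_\alpha$ and $\theta_\gamma$ are the Legendre angles. Their argument is the only one we know for arbitrary $\alpha$ and $\gamma$. It finds the metric by an elimination. It then expands $e^{i(\theta_\alpha+\theta_\gamma)}$ and $e^{i\beta_\phi}$ separately, and reduces them by two further eliminations to $\mp\alpha_1'\gamma_2'/(\bar\alpha_2\bar\gamma_1)$, a quotient defined where $\gamma_1\neq0$.

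In this note all three eliminations are replaced by one substitution. The velocity of a unit speed Legendre curve is determined by its position and its Legendre angle, and inserting this in \eqref{phi} gives
\[
\phi_t=-e^{i\theta_\alpha}(v_1,v_2),\qquad \phi_s=e^{i\theta_\gamma}(-\bar v_2,\bar v_1),
\]
with $v_1=\bar\alpha_2\gamma_1$ and $v_2=\bar\alpha_1\gamma_2$. Conformality, the Lagrangian condition and the additive formula can all be read from this line, with no division by a coordinate.

The ingredients have precedents. The closest is due to Castro and Urbano \cite[Corollary 1, with $p=q=0$]{CU}, who produce special Lagrangian surfaces of the form \eqref{phi} from curves defined by the constant angle case of our equations \eqref{ode}; systems of this type appear earlier in Joyce's work \cite{J}. That $\gamma'$ and $(-\bar\gamma_2,\bar\gamma_1)$ span the same complex line is used in \cite[Remark 4]{AR}. The shape of the pair $(\phi_t,\phi_s)$ underlies the spinor representations of H\'elein and Romon \cite{HR} and Aiyama \cite{A}, and Castro and Lerma \cite[Theorem 2.1]{CL} read an additive formula from tangent vectors of this shape for a different family, generated by two planar curves. Our contribution is only to observe that the same mechanism applies to \eqref{phi} for every pair of Legendre curves.

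In Section 2 we carry out the substitution. In Section 3 we deduce the additive formula, and then the second fundamental form. Neither section relies on a quoted result. Section 4 contains the applications.

\section{The construction of the Lagrangian surfaces}

For $\ep=\pm1$ and $z,w\in\C^2$ we put
\[
h_\ep(z,w)=z_1\bar w_1+\ep z_2\bar w_2,\qquad
\det(z,w)=z_1w_2-z_2w_1,\qquad
j_\ep z=(-\bar z_2,\,\ep\bar z_1).
\]
Directly from these definitions,
\begin{equation}\label{alg}
h_\ep(j_\ep z,z)=0,\qquad
h_\ep(j_\ep z,j_\ep z)=\det(z,j_\ep z)=\ep\,h_\ep(z,z).
\end{equation}
We omit the subscript when $\ep=1$. The Euclidean metric is $\langle\,,\rangle=\Re h$, the Kaehler form is $-\Im h$, and $J$ denotes multiplication by $i$.

The quadric $\{h_\ep(z,z)=\ep\}$, with the metric $\Re h_\ep$, is $S^3$ for $\ep=1$ and $H^3_1$ for $\ep=-1$. A smooth curve $c$ in it is a {\em unit speed Legendre curve} if $h_\ep(c',c')=1$ and $\Re h_\ep(c',ic)=0$. Since $c'$ is tangent to the quadric, the last condition means that $h_\ep(c',c)=0$. The {\em Legendre angle} $\theta_c$ is defined by $e^{i\theta_c}=\det(c,c')$; the next lemma shows in particular that it is real.

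\begin{lemma}\label{L}
Every unit speed Legendre curve satisfies $|\det(c,c')|=1$ and $c'=e^{i\theta_c}j_\ep c$.
\end{lemma}

\begin{proof}
The vectors $c'$ and $j_\ep c\neq0$ lie in the complex line $\{h_\ep(\,\cdot\,,c)=0\}$, so $c'=\mu\,j_\ep c$ with $\mu\in\C$. By \eqref{alg}, $|\mu|^2=h_\ep(c',c')=1$ and $\mu=\det(c,c')$.
\end{proof}

From now on $\alpha:I_1\to H^3_1$ and $\gamma:I_2\to S^3$ are arbitrary unit speed Legendre curves, and $\phi:I_1\times I_2\to\C^2$ is given by \eqref{phi}. For these curves the lemma reads
\begin{equation}\label{ode}
\alpha'=-e^{i\theta_\alpha}(\bar\alpha_2,\bar\alpha_1),\qquad
\gamma'=e^{i\theta_\gamma}(-\bar\gamma_2,\bar\gamma_1).
\end{equation}
Let $M$ be the set of points of $I_1\times I_2$ where $\alpha_1(t)$ and $\gamma_1(s)$ are not both zero, oriented by $(\partial_t,\partial_s)$.

\begin{proposition}\label{P}
The map $\phi$ is a conformal Lagrangian immersion of $M$, with induced metric $e^{2u}(dt^2+ds^2)$, where $e^{2u}=|\alpha_1|^2+|\gamma_1|^2$.
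\end{proposition}

\begin{proof}
Put $v=(\bar\alpha_2\gamma_1,\bar\alpha_1\gamma_2)$, so that $jv=(-\alpha_1\bar\gamma_2,\alpha_2\bar\gamma_1)$. Differentiating \eqref{phi} and using \eqref{ode}, we get
\begin{equation}\label{key}
\phi_t=-e^{i\theta_\alpha}\,v,\qquad \phi_s=e^{i\theta_\gamma}\,jv.
\end{equation}
By \eqref{alg}, $h(\phi_s,\phi_t)=0$ and $|\phi_t|=|\phi_s|=|v|$, so $\phi$ is conformal and Lagrangian wherever $v\ne0$. Finally,
\[
|v|^2=(1+|\alpha_1|^2)|\gamma_1|^2+|\alpha_1|^2(1-|\gamma_1|^2)=|\alpha_1|^2+|\gamma_1|^2.\qedhere
\]
\end{proof}

\begin{remark}
The restriction to $M$, left implicit in \cite{CC}, is forced: $d\phi$ vanishes outside $M$, as happens at $(0,\pi/2)$ for $\alpha=(\sinh t,\cosh t)$ and $\gamma=(\cos s,\sin s)$. By \eqref{ode} the zeros of $\alpha_1$ and of $\gamma_1$ are simple. Hence only isolated points are removed, and $M$ is dense and connected.
\end{remark}

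\section{The additive formula}

The {\em Lagrangian angle} $\beta_\phi:M\to\R/2\pi{\bf Z}$ is defined by $e^{i\beta_\phi}=\det(\phi_*e_1,\phi_*e_2)$, where $e_1,e_2$ is a positive orthonormal tangent basis.

\begin{theorem}[Castro and Chen]\label{T}
For any unit speed Legendre curves $\alpha$ in $H^3_1$ and $\gamma$ in $S^3$, the conformal Lagrangian immersion \eqref{phi} satisfies
\[
\beta_\phi(t,s)=\theta_\alpha(t)+\theta_\gamma(s)+\pi\pmod{2\pi}.
\]
\end{theorem}

\begin{proof}
Take $e_1=\partial_t/|v|$ and $e_2=\partial_s/|v|$. By \eqref{key} and \eqref{alg},
\[
e^{i\beta_\phi}=-e^{i(\theta_\alpha+\theta_\gamma)}\,\frac{\det(v,jv)}{|v|^2}=-e^{i(\theta_\alpha+\theta_\gamma)}.\qedhere
\]
\end{proof}

This completes the proof of the main result. Its consequences for the curvature follow from one more derivative. As $j_\ep$ is conjugate linear and $j_\ep j_\ep z=-\ep z$, Lemma \ref{L} gives
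\begin{equation}\label{second}
c''=i\theta_c'\,c'-\ep c.
\end{equation}
Here $c$ is normal to the quadric and $ic'$ is tangent to it. Therefore $k_c:=\theta_c'$ is the curvature of $c$ in the quadric, signed with respect to $ic'$.

Let $\sigma$ be the second fundamental form of $\phi$, let $H=\frac12\operatorname{trace}\sigma$, and let $C(x,y,z)=\langle\sigma(x,y),Jz\rangle$, a symmetric tensor.

\begin{corollary}\label{Co}
The mean curvature vector of $\phi$ is
\begin{equation}\label{H}
H=\tfrac12e^{-2u}\big(k_\alpha J\phi_t+k_\gamma J\phi_s\big)=\tfrac12J\nabla\beta_\phi,
\end{equation}
and the components of $C$ are
\begin{align*}
C_{tss}&=\Im(\alpha_1'\bar\alpha_1),& C_{ttt}&=e^{2u}k_\alpha-C_{tss},\\
C_{tts}&=\Im(\gamma_1'\bar\gamma_1),& C_{sss}&=e^{2u}k_\gamma-C_{tts}.
\end{align*}
\end{corollary}

\begin{proof}
By \eqref{second}, $\phi_{tt}=k_\alpha J\phi_t+\phi$ and $\phi_{ss}=k_\gamma J\phi_s-\phi$. The sum of these is $2e^{2u}H$, which with Theorem \ref{T} proves \eqref{H}. To obtain $C$, multiply them by $J\phi_t$ and $J\phi_s$, and note that $h(\phi_t,\phi)=\alpha_1'\bar\alpha_1$ and $h(\phi_s,\phi)=-\gamma_1'\bar\gamma_1$, because $\alpha_2'\bar\alpha_2=\alpha_1'\bar\alpha_1$ and $\gamma_2'\bar\gamma_2=-\gamma_1'\bar\gamma_1$.
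\end{proof}

\section{Applications}

For completeness we derive the characterizations given in \cite[Section 4]{CC}. Except for the case of parallel mean curvature, the deductions are those of that paper. They rest on two identities supplied by Section 3:
\begin{equation}\label{two}
4|H|^2=e^{-2u}\big(k_\alpha^2+k_\gamma^2\big),\qquad
\Delta\beta_\phi=e^{-2u}\big(k_\alpha'+k_\gamma'\big).
\end{equation}

\subsection{Minimal, Hamiltonian-minimal and constant mean curvature surfaces}

A Lagrangian surface is {\em Hamiltonian-minimal} if its area is stationary under compactly supported Hamiltonian variations. By \cite{O}, this holds exactly when $\operatorname{div}JH=0$, that is, when $\Delta\beta_\phi=0$.

\begin{theorem}\label{T2}
The immersion $\phi$
\begin{enumerate}
\item is minimal if and only if $\alpha$ and $\gamma$ are geodesics;
\item is Hamiltonian-minimal if and only if $k_\alpha=at+b_1$ and $k_\gamma=-as+b_2$ for some $a,b_1,b_2\in\R$;
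\item has $|H|\equiv\rho>0$ if and only if $k_\alpha^2=4\rho^2|\alpha_1|^2+\lambda$ and $k_\gamma^2=4\rho^2|\gamma_1|^2-\lambda$ for some $\lambda\in\R$.
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{two} and the density of $M$, the three properties amount to $k_\alpha=k_\gamma=0$, to $k_\alpha'=-k_\gamma'$, and to $k_\alpha^2-4\rho^2|\alpha_1|^2=4\rho^2|\gamma_1|^2-k_\gamma^2$. In the last two equations one side depends on $t$ and the other on $s$, so both sides are constant.
\end{proof}

\subsection{Surfaces with parallel mean curvature vector}

For a unit speed Legendre curve $c$, put $Z=c_1'\bar c_1$. Lemma \ref{L} gives $|c_1'|=|c_2|$ and $|c_2'|=|c_1|$, and with \eqref{second} we get
\begin{equation}\label{Z}
2\Re Z=(|c_1|^2)',\qquad |Z|=|c_1||c_2|,\qquad Z'=ik_cZ+|c_2|^2-\ep|c_1|^2.
\end{equation}

\begin{theorem}\label{T3}
The vector field $H$ is parallel and nonzero if and only if $|\alpha_1|$ and $|\gamma_1|$ are constant.
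\end{theorem}

\begin{proof}
By \eqref{H}, $H$ is parallel in the normal bundle exactly when $\nabla\beta_\phi$ is parallel on $M$.

Suppose that $H$ is parallel and nonzero. Then (2) and (3) of Theorem \ref{T2} both apply, and it suffices to show that $a=0$. Otherwise $|\alpha_1|^2$ is a polynomial of degree $2$ in $t$. For $c=\alpha$, \eqref{Z} gives $(\Im Z)'=k_\alpha\Re Z$, so $\Im Z$ is a polynomial of degree $3$. This contradicts $(\Im Z)^2+(\Re Z)^2=|\alpha_1|^2(1+|\alpha_1|^2)$, whose left side would have degree $6$ and whose right side has degree $4$.

Conversely, let $|c_1|$, and hence $|c_2|$, be constant. Neither is zero, for otherwise both would be, by $|c_1'|=|c_2|$ and $|c_2'|=|c_1|$. By \eqref{Z}, $Z$ is a nonzero imaginary constant and $k_c\Im Z=|c_2|^2-\ep|c_1|^2$. Thus $k_\alpha$ and $k_\gamma$ are constant, and $k_\alpha\ne0$. As $u$ is also constant, $\nabla\beta_\phi$ is parallel and nonzero.
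\end{proof}

\subsection{The Willmore functional}

Let $I_1$ and $I_2$ be compact, with lengths $L(\alpha)$ and $L(\gamma)$. The Hopf fibrations project $\alpha$ and $\gamma$ to a hyperbolic and a spherical curve, preserving length and curvature. We vary these projections with fixed lengths and fixed first order boundary data, and lift the variations horizontally. A curve is {\em elastic} if $\int k^2$ is stationary under such variations (see \cite{LS}).

\begin{theorem}
The functional $W=\int_M|H|^2dA$ is stationary at $\phi$ under these variations of $(\alpha,\gamma)$ if and only if $\alpha$ and $\gamma$ are elastic.
\end{theorem}

\begin{proof}
By \eqref{two}, $4W=L(\gamma)\int_{I_1}k_\alpha^2\,dt+L(\alpha)\int_{I_2}k_\gamma^2\,ds$, and the two curves vary independently.
\end{proof}

\begin{remark}
As in the proof of \cite[Theorem 4.6]{CC}, the variations here stay inside the family \eqref{phi}. We make no assertion about arbitrary variations of the surface.
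\end{remark}

\begin{thebibliography}{99}

\bibitem{A} R. Aiyama, Totally real surfaces in the complex 2-space, in: Steps in Differential Geometry, Proceedings of the Colloquium on Differential Geometry, Debrecen, 2000.

\bibitem{AC} H. Anciaux and I. Castro, Construction of Hamiltonian-minimal Lagrangian submanifolds in complex Euclidean space, arXiv:0906.4305.

\bibitem{AR} H. Anciaux and P. Romon, Cyclic and ruled Lagrangian surfaces in complex Euclidean space, arXiv:math/0703645.

\bibitem{CC} I. Castro and B.-Y. Chen, Lagrangian surfaces in complex Euclidean plane via spherical and hyperbolic curves, Tohoku Math. J. (2) 58 (2006), 565--579; arXiv:math/0603368.

\bibitem{CL} I. Castro and A. M. Lerma, A new construction of Lagrangians in the complex Euclidean plane in terms of planar curves, arXiv:1307.2152.

\bibitem{CU} I. Castro and F. Urbano, On a new construction of special Lagrangian immersions in complex Euclidean space, arXiv:math/0403108.

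\bibitem{C} B.-Y. Chen, Construction of Lagrangian surfaces in complex Euclidean plane with Legendre curves, Kodai Math. J. 29 (2006), 84--112.

\bibitem{HR} F. H\'elein and P. Romon, Weierstrass representation of Lagrangian surfaces in four-dimensional space using spinors and quaternions, Comment. Math. Helv. 75 (2000), 668--680.

\bibitem{J} D. Joyce, Constructing special Lagrangian $m$-folds in $\C^m$ by evolving quadrics, arXiv:math/0008155.

\bibitem{LS} J. Langer and D. A. Singer, The total squared curvature of closed curves, J. Differential Geom. 20 (1984), 1--22.

\bibitem{O} Y.-G. Oh, Volume minimization of Lagrangian submanifolds under Hamiltonian deformations, Math. Z. 212 (1993), 175--192.

\end{thebibliography}

\end{document}
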